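\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbb H}
\newcommand{\ts}{\widetilde s}
\newcommand{\w}{\mathbf w}

\begin{document}
\title[Central characters and Dirac cohomology]{Central characters with nonzero Dirac cohomology for degenerate affine Hecke-Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

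\begin{abstract}
Chan proved an analogue of Vogan's conjecture for a class of algebras containing the degenerate affine Hecke-Clifford algebras of classical types. We remove his hypothesis on the square of the Dirac element. We also prove a converse: every irreducible supermodule of the Sergeev subalgebra occurs in the Dirac cohomology of a finite-dimensional irreducible supermodule.

We then compute the resulting central characters in type $B_n$ for all parameters, and deduce the corresponding spectra in type $D_n$. The answer is a Giambelli type determinant whose entries are characteristic polynomials of explicit tridiagonal matrices.
\end{abstract}

\maketitle

\section{Introduction}

All algebras in this paper are over $\C$. The degenerate affine Hecke-Clifford algebras are spin analogues of Lusztig's graded Hecke algebras. They are due to Nazarov \cite{Na} in type $A_{n-1}$ and to Khongsap-Wang \cite{KW} in types $B_n$ and $D_n$.

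Following Huang-Pand\v zi\'c \cite{HP} and Barbasch-Ciubotaru-Trapa \cite{BCT}, Chan \cite{Ch} developed Dirac cohomology for these algebras. He considers an algebra $\cH_W$ with a finite-dimensional subalgebra $\Seg(W)$ and a Dirac element $D$, subject to a structural property (*) and to a property (**) of $D^2$. He constructs a homomorphism $\zeta$ from the even center of $\cH_W$ to that of $\Seg(W)$. Through $\zeta$, each irreducible $\Seg(W)$-supermodule $U$ gives a central character $\chi^U$ of $\cH_W$. His main theorem says that an irreducible supermodule whose Dirac cohomology contains $U$ has central character $\chi^U$.

This leaves three questions: whether (**) is needed, whether each $\chi^U$ is attained, and what $\chi^U$ is. For Nazarov's algebra, the last two are answered in \cite{Ch}, where $\zeta$ is identified with evaluation at Jucys-Murphy elements. In types $B_n$ and $D_n$, the algebras of \cite{Ch} have an extra parameter $N$, which is zero for those of \cite{KW}. There \cite{Ch} treats the Casimir element, and constructs one module with nonzero Dirac cohomology at one special value of $N$. We know of no later results on these questions in types $B_n$ and $D_n$.

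We first show that (*) implies (**), and even that $\cH_W$ is finite over its center (Theorem \ref{thm center}). This is special to the Hecke-Clifford setting. Ordinary Drinfeld Hecke algebras need not be finite over their centers \cite{Ge}, and in Flake's general theory \cite{Fl} the analogous Parthasarathy condition is an assumption (see also \cite{Ci}). We then show that every $U$ occurs in the Dirac cohomology of an irreducible supermodule (Theorem \ref{thm converse}). Thus, under (*) alone, the $\chi^U$ are exactly the central characters admitting nonzero Dirac cohomology. For graded Hecke algebras, existence results of a related kind were obtained by other methods in \cite{BCT,COT}.

Most of the paper concerns the third question. In type $B_n$, the irreducible $\Seg(W)$-supermodules $U_\lambda$ are indexed by partitions of $n$, and a central character is encoded by a monic polynomial of degree $n$. Theorem \ref{thm formula} says that the polynomial of $U_\lambda$ is
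\[
P_\lambda=\det\left[\frac{P_{(\alpha_i|\beta_j)}}{\xi_i^2-\omega_j^2}\right]\Big/\det\left[\frac{1}{\xi_i^2-\omega_j^2}\right],
\]
where $\xi_i,\omega_j$ are shifts of the Frobenius coordinates $\alpha_i,\beta_j$ of $\lambda$. It also gives the hook polynomials $P_{(\alpha|\beta)}$ in closed form. Besides \cite{Ch}, the closest earlier computation is Calvert's description of the Vogan morphism for the graded Hecke algebra of type $A$ \cite{Ca}.

We classify central characters, not individual modules. An irreducible supermodule with central character $\chi^U$ may still have zero Dirac cohomology (Remark \ref{rmk counter}), so the converse cannot be extended to every such module.

Section \ref{s prelim} recalls the setting, and Section \ref{s general} proves the results for general $\cH_W$. Section \ref{s typeB} states the formula for $P_\lambda$ and proves a factorization rule along border strips. Section \ref{s leading} computes the leading term of $P_\lambda$ in the parameters. Section \ref{s proof} shows that these two facts force the formula.

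\section{Preliminaries}\label{s prelim}

\subsection{The algebra $\cH_W$}
We write $[\,,]$ for the supercommutator and $Z(\mathcal A)_0$ for the even center of a superalgebra $\mathcal A$. Let $W$ be a finite real reflection group, and let $V$ be a (complexified) orthogonal representation of $W$ with orthogonal basis $a_1,\dots,a_n$.

\begin{definition}\cite[Section 3.1]{Ch}
An algebra $\cH_W$ has property (*) if it is generated by $\C[W]$, the $a_i$ and elements $c_1,\dots,c_n$, has the basis
\[a_1^{k_1}\cdots a_n^{k_n}c_1^{\epsilon_1}\cdots c_n^{\epsilon_n}w\qquad(k_i\ge0,\ \epsilon_i\in\{0,1\},\ w\in W),\]
and satisfies, for $i\neq j$,
\begin{gather*}
wa_iw^{-1}=w(a_i),\quad wc_iw^{-1}=w(c_i),\quad c_i^2=-1,\quad c_ic_j=-c_jc_i,\\
c_ia_i=-a_ic_i,\quad c_ja_i=a_ic_j,\quad [a_i,a_j]\in\Seg(W).
\end{gather*}
Here $W$ acts on the $c_i$ as on the $a_i$, and $\Seg(W)$ is generated by $W$ and the $c_i$. The $c_i$ are odd and the other generators are even. The Dirac element is $D=\sum_i a_ic_i$. Property (**) says that $D^2$ commutes with every element which supercommutes with $\Seg(W)$.
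\end{definition}

Conjugation by $c_i$ acts on $V$ as the $i$-th sign change $\varepsilon_i$. Write $w(c_i)=\sum_jw_{ji}c_j$. Conjugating $c_ia=\varepsilon_i(a)c_i$ by $w$ and using the basis gives $\varepsilon_j=w\varepsilon_iw^{-1}$ whenever $w_{ji}\ne0$. Together with $w(c_i)^2=-1$, this shows that $W$ acts by signed permutations.

Let $\Gamma$ be the basis $\{c_1^{\epsilon_1}\cdots c_n^{\epsilon_n}w\}$ of $\Seg(W)$. Then $\pm\Gamma$ is a finite group, and \emph{averaging} refers to its action by superconjugation. Let $\cH_W^r$ be the filtration by degree in the $a_i$, so that $\gr\cH_W=\bigoplus_{\gamma\in\Gamma}S(V)\gamma$.

\subsection{The homomorphism $\zeta$}
The element $D$ supercommutes with $\Seg(W)$. Put $d=[D,\cdot\,]$. The Dirac cohomology of a supermodule $X$ is the $\Seg(W)$-supermodule
\[H_D(X)=\ker D/(\ker D\cap\im D).\]

\begin{theorem}\cite[Theorems 3.4 and 3.5]{Ch}\label{thm chan}
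Assume (*) and (**). There is an algebra homomorphism $\zeta:Z(\cH_W)_0\to Z(\Seg(W))_0$ with $z-\zeta(z)\in\im d$ for all $z$. For an irreducible $\Seg(W)$-supermodule $U$, let $\chi^U(z)$ be the scalar by which $\zeta(z)$ acts on $U$. If $X$ is irreducible and $U$ occurs in $H_D(X)$, then $X$ has central character $\chi^U$.
\end{theorem}

We need the uniqueness of $\zeta(z)$ in the following form.

\begin{lemma}\label{lem unique}
Assume (*) and (**). Then $\Seg(W)\cap\im d=0$.
\end{lemma}

\begin{proof}
The intersection is a superideal of the semisimple superalgebra $\Seg(W)$, so it is generated by an even central idempotent $e=d(h)$. By averaging, we may take $h$ supercommuting with $\Seg(W)$. Choose such an $h$ of least degree. The map induced by $d$ on $\gr\cH_W$ is exact in positive degrees \cite[Proposition 3.7]{Ch}. If $h$ had positive degree, it would therefore have the same symbol as some $d(h')$, with $h'$ averaged. By (**), we could replace $h$ by $h-d(h')$, which has lower degree. Hence $h\in\Seg(W)$ and $e=0$.
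\end{proof}

\subsection{Partitions}\label{ss part}
We follow \cite{Ma} for Schur functions $s_\lambda$, power sums $p_\rho$ and Frobenius notation. The box $(i,j)$ has content $j-i$. We write $S^\lambda$ for the Specht module, $\chi^\lambda$ for its character and $H_\lambda$ for the product of the hook lengths. For $|\rho|=s$ and $|\lambda|=n$, put
\[p^\#_\rho(\lambda)=n(n-1)\cdots(n-s+1)\,\chi^\lambda(\rho\cup1^{n-s})/\dim S^\lambda,\]
which is zero if $n<s$. By Kerov-Olshanski (see \cite[Section 4]{IO}), the restriction of $p^\#_\rho$ to partitions with at most $r$ rows is a symmetric polynomial in $\lambda_1-1,\dots,\lambda_r-r$. Moreover, $p^\#_\rho$ is a polynomial in $p^\#_{(1)},\dots,p^\#_{(s)}$. The Frobenius formula gives
\begin{equation}\label{eq frob}
\sum_\lambda p^\#_\rho(\lambda)\,s_\lambda/H_\lambda=p_\rho\, e^{p_1}.
\end{equation}

\section{Dirac cohomology for $\cH_W$}\label{s general}

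\subsection{Main results for $\cH_W$}
In this section we assume only property (*).

\begin{theorem}\label{thm center}
There is $C\in Z(\Seg(W))_0$ such that $z_1=D^2+C$ is central. In particular, (**) holds. For each $m\geq2$ there is $z_m\in Z(\cH_W)_0$ with symbol $\sum_ia_i^{2m}$, and $\cH_W$ is free of finite rank over the polynomial ring $\C[z_1,\dots,z_n]$.
\end{theorem}

\begin{theorem}\label{thm converse}
Every irreducible $\Seg(W)$-supermodule $U$ occurs in $H_D(X)$ for some finite-dimensional irreducible $\cH_W$-supermodule $X$. Consequently, a character of $Z(\cH_W)_0$ is the central character of an irreducible supermodule with nonzero Dirac cohomology if and only if it is one of the $\chi^U$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm center}}
We use induction on $m\geq1$. Suppose that $z_1,\dots,z_{m-1}$ have been constructed.

\begin{lemma}\label{lem step}
Let $z$ be an even element with symbol $\sum_ia_i^{2m}$ which commutes with $\Seg(W)$. Suppose $[z,V]\subset\cH_W^r$ with $0\le r\le2m-1$. Then there is an even $g\in\cH_W^{r-1}$, commuting with $\Seg(W)$, such that $[z-g,V]\subset\cH_W^{r-1}$.
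\end{lemma}

\begin{proof}
Write $[z,a]\equiv\sum_\gamma f_\gamma(a)\gamma$ modulo $\cH_W^{r-1}$, where $\gamma\in\Gamma$ is even and $f_\gamma:V\to S^r(V)$ is linear. Since $[z,[a,b]]=0$,
\[f_\gamma(a)(\gamma(b)-b)=f_\gamma(b)(\gamma(a)-a)\qquad(a,b\in V).\]
If $\gamma$ acts nontrivially on $V$, then $f_\gamma(a)=(\gamma(a)-a)g_\gamma$ for a unique rational function $g_\gamma$. We claim that $g_\gamma$ is a polynomial. If $\gamma-1$ has rank at least two, this follows from unique factorization. Otherwise $\gamma$ acts as a reflection, say with $\gamma(b)=-b\neq0$. Conjugating $[z,b]$ by $\gamma$ gives $\gamma(f_\gamma(b))=-f_\gamma(b)$, so $b$ divides $f_\gamma(b)$.

By uniqueness, $\sum g_\gamma\gamma$ commutes with $\Seg(W)$. Let $g\in\cH_W^{r-1}$ be an averaged even lift of it. After replacing $z$ by $z-g$, only those $\gamma$ which act trivially on $V$ remain. We must show that $f_\gamma=0$ for them.

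Such a $\gamma$ is $(\prod_{i\in I}c_i)w$, where $|I|$ is even and $w$ acts as $\prod_{i\in I}\varepsilon_i$. Hence it commutes with every $c_j$, and $f_\gamma$ commutes with all sign changes. So
\[f_\gamma(a_i)=a_ih_i(a_1^2,\dots,a_n^2),\qquad\deg h_i\le m-1.\]
The derivation of $\gr\cH_W$ of degree $r-1$ induced by $[z,\cdot\,]$ kills the symbols of $z_1,\dots,z_{m-1},z$. Thus $\sum_ih_i(b)b_i^j=0$ for $1\le j\le m$ and $b\in\C^n$. It follows that
\[\sum_ih_i(b)\,b_i(b_i-1)\cdots(b_i-m+1)=0.\]
Hence $h_i$ vanishes, identically in $b_i$, whenever all the other coordinates lie in $\{0,\dots,m-1\}$. Since $\deg h_i<m$, we get $h_i=0$.
\end{proof}

Take $z=D^2\in\sum_ia_i^2+\Seg(W)$ if $m=1$, and $z=\sum_ia_i^{2m}$ if $m>1$. Applying Lemma \ref{lem step} for $r=2m-1,\dots,0$ gives a central element $z_m$. For $m=1$ the correction lies in $Z(\Seg(W))_0$. The freeness follows by passing to $\gr\cH_W$, since $S(V)$ is free of finite rank over the symmetric polynomials in the $a_i^2$. \qed

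\subsection{Proof of Theorem \ref{thm converse}}
By Theorem \ref{thm center}, we may use Theorem \ref{thm chan} and Lemma \ref{lem unique}. Let $e\in Z(\Seg(W))_0$ be the primitive idempotent belonging to $U$. Put
\[z_j'=z_j-\chi^U(z_j),\qquad Q_j=\cH_W/(z_1',\dots,z_j')\quad(0\le j\le n).\]
Since $Ce$ is a multiple of $e$, each $eQ_je$ is a $\mathbb Z_2$-graded complex under $d$. By freeness, there are exact sequences of complexes
\[0\to eQ_{j-1}e\xrightarrow{\ z_j'\ }eQ_{j-1}e\to eQ_je\to0.\]
We have $z_j'e=d(h_j)$ for some $h_j\in e\cH_We$. So the first map sends a cycle $b$ to $d(h_jb)$, and the second map is injective on cohomology. By Lemma \ref{lem unique}, $e$ is not a boundary in $eQ_0e$. Hence it is not a boundary in $eQ_ne$.

The superalgebra $Q_n$ is finite-dimensional. Since $D^2=d(D)/2$, we have $\zeta(z_1)=C$. Thus $D^2=0$ on $eX$ for every $Q_n$-supermodule $X$.

Suppose that $eH_D(X)=0$ for all irreducible $Q_n$-supermodules $X$. Then each $eX$ has an odd endomorphism $h_X$ with $[D,h_X]=1$. The image of $Q_n$ in $\mathrm{End}(X)$ is either everything or the supercommutant of an odd involution. In the second case, we average $h_X$ with its superconjugate under that involution. Now $Q_n$ modulo its radical is the product of these images, with $X$ taken up to parity. So there is an odd $h\in eQ_ne$ such that $b=d(h)$ is congruent to $e$ modulo the radical. Then $b$ is an invertible cycle of $eQ_ne$ and $e=d(hb^{-1})$, a contradiction.

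Therefore $eH_D(X)\ne0$ for some $X$. After changing the parity of $X$ if necessary, $U$ occurs in $H_D(X)$. The last assertion follows from Theorem \ref{thm chan}. \qed

\begin{remark}\label{rmk counter}
Consider Nazarov's algebra with $n=3$ and parameter $1$. The induced module $X_{(2,1)}$ of \cite[Section 7]{Ch} has central character $\chi^U$, where $U$ belongs to the strict partition $(2,1)$. Extend $U$ to the whole algebra by Jucys-Murphy elements. Then $x_1,x_3$ act by zero on both $U$ and the inducing module, and $x_2$ acts on both by the same element of $\Seg(W(A_1))$. By Frobenius reciprocity, every $\Seg(W)$-map $X_{(2,1)}\to U$ is a module map. Hence the other isotypic component, which is the nonzero basic spin component, is a submodule. On it $D^2=2-8\ne0$. Its composition factors have central character $\chi^U$ and zero Dirac cohomology.
\end{remark}

\section{The homomorphism $\zeta$ for types $B_n$ and $D_n$}\label{s typeB}

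\subsection{Type $B_n$}
Let $W=W(B_n)$, with positive roots $e_i\pm e_j$ ($i<j$) and $e_i$. For these roots, put $c_\alpha=(c_i\pm c_j)/\sqrt2$ and $c_\alpha=c_i$ respectively, and put $\ts_\alpha=s_\alpha c_\alpha$. Let $\bH(N)$ be the algebra of \cite[Section 4.2]{Ch}, with polynomial generators $x_i$ and parameters $\mathbf k_\alpha$ and $N$. In terms of $y_i=x_ic_i$, it is generated over $\Seg(W)$ by odd elements $y_i$ which anticommute with all $c_j$ and satisfy
\begin{equation}\label{eq rel}
y_iy_j+y_jy_i=N\quad(i\ne j),\qquad
\ts_\alpha y_i+y_{s_\alpha(i)}\ts_\alpha=-\sqrt2\,\mathbf k_\alpha|\langle\alpha,e_i\rangle|\quad(\alpha\text{ simple}).
\end{equation}
Here $W$ acts on indices with signs ignored. Note that $y_i^2=x_i^2$. Put
\[\eta_i=y_i+\frac1{\sqrt2}\sum_{\alpha>0,\ \langle\alpha,e_i\rangle\ne0}\mathbf k_\alpha\ts_\alpha.\]
By \cite[Section 4]{Ch}, property (*) holds with $a_ic_i=\eta_i$. Thus $w\eta_iw^{-1}=\eta_{w(i)}$ and $D=\sum_i\eta_i$. The same computation applies to the subalgebra generated by $W(A_{n-1})$, the $c_i$ and the $y_i$, using only the roots $e_i-e_j$. We call this the type $A$ subalgebra.

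We normalize $\mathbf k_{\rm long}=1$ (see Remark \ref{rmk k}) and put
\[v=\mathbf k_{\rm short}/\sqrt2,\qquad q=nN/2.\]
Let $t_i=\ts_{e_i}$, so that $t_i^2=1$. The $c_i$ and $t_i$ generate a Clifford algebra $\mathcal C$ of rank $2n$. Define
\[\sigma_{ij}=\tfrac12s_{e_i-e_j}(c_i-c_j)(t_i-t_j),\qquad L_i=\sum_{j>i}\sigma_{ij}.\]

\begin{lemma}\label{lem split}
The $\sigma_{ij}$ are the transpositions of a copy of $S_n$, and $\Seg(W)=\mathcal C\otimes\C[S_n]$. Moreover $\bH(N)=\mathcal C\,\widetilde\otimes\,A_n$, where $A_n$ has the basis $\eta_1^{k_1}\cdots\eta_n^{k_n}\sigma$ \textup{(}$\sigma\in S_n$\textup{)}. We have $\sigma\eta_i\sigma^{-1}=\eta_{\sigma(i)}$ and
\begin{align}
y_i&=\eta_i-vt_i-\sum_{j\ne i}\sigma_{ij}t_{\min(i,j)},\label{eq y}\\
\eta_i\eta_j+\eta_j\eta_i&=N-2-2v\sigma_{ij}-\sum_{l\ne i,j}\sigma_{ij}(\sigma_{il}+\sigma_{jl})\qquad(i\neq j).\label{eq eta}
\end{align}
\end{lemma}

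\begin{proof}
The commuting involutions $s_{e_i-e_j}$ and $\frac12(c_i-c_j)(t_i-t_j)$ induce the same automorphism of $\mathcal C$. So $\sigma_{ij}$ is an involution commuting with $\mathcal C$, and it acts on the supercommutant of $\mathcal C$ as $s_{e_i-e_j}$ does. This supercommutant contains all $\sigma_{kl}$ and $\eta_k$. The first assertions now follow from (*).

Next, $\ts_{e_i\pm e_j}=\sigma_{ij}(t_i\pm t_j)/\sqrt2$ for $i<j$, which gives \eqref{eq y}. To obtain \eqref{eq eta}, substitute \eqref{eq y} into $y_iy_j+y_jy_i=N$ and take the coefficient of $1\in\mathcal C$.
\end{proof}

Up to parity, the irreducible $\Seg(W)$-supermodules are therefore the tensor products $U_\lambda$ of the spin module of $\mathcal C$ with $S^\lambda$, for $|\lambda|=n$. By \eqref{eq y},
\[D=\sum_iy_i+T,\qquad T=\sum_i(v+2L_i)t_i.\]
As $D$ anticommutes with $T$, we have in $\bH(0)$
\begin{equation}\label{eq square}
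D^2=\sum_iy_i^2-T^2,\qquad T^2=\sum_i(v+2L_i)^2.
\end{equation}
The element $T^2$ acts on $U_\lambda$ by $\sum(v+2c)^2$, summed over the contents $c$ of $\lambda$.

\subsection{Reduction to $N=0$}\label{ss reduction}
By \eqref{eq rel}, $\bH(0)$ has an odd derivation $\partial$ with $\partial(y_i)=1$ and $\partial(\Seg(W))=0$. Put
\[d_q=d+2q\,\partial.\]
Since $\partial^2=0$ and $\partial(D)=n$, we have $d_q^2=[D^2,\cdot\,]$.

Adjoin to $\bH(0)$ an odd element $\theta$ which supercommutes with it and satisfies $\theta^2=N/2$. Then $y_i\mapsto y_i+\theta$ defines a homomorphism $\phi$ from $\bH(N)$ to this algebra. It fixes $\Seg(W)$, and
\[\phi(x_i^2)=x_i^2+N/2,\qquad\phi(D)=D+n\theta.\]
The image of $\phi$ is killed by $\partial-\partial/\partial\theta$. Hence $\phi(h)=h_0+\theta\,\partial(h_0)$ with $h_0\in\bH(0)$. The map $h\mapsto h_0$ is unitriangular in the standard bases, so it is a linear bijection. It satisfies
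\[d(h)_0=d(h_0)+nN\partial(h_0)=d_q(h_0).\]

The even center of $\bH(0)$ consists of the symmetric polynomials in the $x_i^2$ \cite[Section 3]{KW}. The same holds for $\bH(N)$. Indeed, these polynomials are central since $\phi$ is injective, and taking symbols shows that there are no other even central elements. So a central character is determined by its value on
\[\mathbf P(u)=\prod_{i=1}^n\left(u+\tfrac N2-x_i^2\right).\]

We transport Theorem \ref{thm chan} and Lemma \ref{lem unique} along $h\mapsto h_0$. This gives
\begin{equation}\label{eq dq}
\Seg(W)\cap\im d_q=0\quad\text{in }\bH(0).
\end{equation}
It also gives a homomorphism $\zeta_q$ from the symmetric polynomials in the $y_i^2$ to $Z(\Seg(W))_0$, such that
\[z-\zeta_q(z)\in\im d_q,\qquad\zeta(\mathbf P(u))=\zeta_q\Big(\prod_i(u-y_i^2)\Big).\]
The same construction gives $d_q$ and $\zeta_q$ for the type $A$ subalgebra.

\subsection{The formula}
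Let $P_\lambda=P_\lambda(u;v,q)$ be the scalar by which $\zeta(\mathbf P(u))$ acts on $U_\lambda$, and put $P_\emptyset=1$. Partitions of different sizes are always compared at the same $v$ and $q$, not at the same $N$.

For integers $\alpha,\beta\ge0$, put $\xi=\alpha+\frac{1+v}2$ and $\omega=\beta+\frac{1-v}2$. Put $\kappa_h=\xi^2$ for $h>0$ and $\kappa_h=\omega^2$ for $h<0$. Let $J^{\alpha,\beta}$ be the tridiagonal matrix, indexed by the integers $-\beta\le c\le\alpha$, with entries
\begin{gather*}
J_{c,c}=\kappa_{c-1/2}+\kappa_{c+1/2}+\frac{v^2-1}2-2c^2,\qquad J_{h-1/2,\,h+1/2}=1,\\
J_{h+1/2,\,h-1/2}=\Big(\kappa_h-\big(\tfrac v2+h\big)^2\Big)\Big(\kappa_h-\big(\tfrac v2-h\big)^2-q\Big),
\end{gather*}
where $h\in\frac12+\mathbb Z$ and $-\beta<h<\alpha$.

\begin{theorem}\label{thm formula}
Each $P_\lambda$ is a polynomial in $u,v,q$. It is given as follows.
\begin{enumerate}
\item Let $\lambda=(\alpha_1,\dots,\alpha_k|\beta_1,\dots,\beta_k)$, $\xi_i=\alpha_i+\frac{1+v}2$ and $\omega_j=\beta_j+\frac{1-v}2$. Then, as rational functions of $v$,
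\[
P_\lambda=\det\left[\frac{P_{(\alpha_i|\beta_j)}}{\xi_i^2-\omega_j^2}\right]_{i,j=1}^k\Big/\det\left[\frac{1}{\xi_i^2-\omega_j^2}\right]_{i,j=1}^k.
\]
\item $P_{(\alpha|\beta)}=\det(u+q-J^{\alpha,\beta})$.
\item For $q=0$, that is, for the algebra of Khongsap-Wang,
\[P_{(\alpha|\beta)}=\frac12\sum_{\pm}\ \prod_{c=-\beta}^{\alpha}\big(u-(v+2c)(v+2c\pm1)\big).\]
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{s proof}. Recall from \cite[Section 4.3]{Ch} that the algebra of type $D_n$ is the subalgebra of $\bH(N)$, at $v=0$, generated by $W(D_n)$, the $c_i$ and the $x_i$.

\begin{corollary}
In type $B_n$, and in type $D_n$ with $v=0$, a polynomial is the value of $\mathbf P(u)$ on some irreducible supermodule with nonzero Dirac cohomology if and only if it equals $P_\lambda$ for a partition $\lambda$ of $n$.
\end{corollary}

\begin{proof}
For type $B_n$, apply Theorem \ref{thm converse}. The algebra of type $D_n$ has the same Dirac element, so it has the same $\zeta(\mathbf P(u))$ by Lemma \ref{lem unique}. The irreducible $\Seg(W(D_n))$-supermodules are the constituents of the $U_\lambda$, and Theorem \ref{thm converse} applies again.
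\end{proof}

\begin{example}
We have $P_{(1)}=u+q-v^2$ and
\begin{align*}
P_{(2)}&=(u+q-v^2)\big(u+q-(v+2)^2\big)+(v+2)(v+q),\\
(v^2-4)P_{(2,2)}&=4(v^2-1)P_{(2,1)}P_{(1)}-3v^2P_{(2)}P_{(1,1)}.
\end{align*}
Unlike in Nazarov's algebra, the roots are in general irrational in the parameters.
\end{example}

\begin{remark}\label{rmk k}
If $\mathbf k_{\rm long}=k\ne0$, replacing $x_i$ by $x_i/k$ changes the parameters to $1$, $\mathbf k_{\rm short}/k$ and $N/k^2$. If $k=0$, each $y_i^2$ is a $d_q$-cycle and $d_q(\eta_i)=2(y_i^2-v^2+q)$. So in that case $\zeta(\mathbf P(u))=(u+q-v^2)^n$.
\end{remark}

From now on we work in $\bH(0)$ with the derivation $d_q$.

\subsection{Dependence on $\lambda$}
We use a device modeled on the partial permutations of Ivanov-Kerov \cite{IK}. A \emph{word} $\w$ on $\{1,\dots,s\}$, where $s\ge1$, is a formal product of letters $\eta_i$ and $\sigma_{ij}$ with indices in this set. It is \emph{connected} if its letters $\sigma_{ij}$, viewed as edges, connect the set. For every $n$, put
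\[[\w]=\sum_{\iota:\{1,\dots,s\}\hookrightarrow\{1,\dots,n\}}\iota(\w)\in A_n.\]
If $\w$ involves only the $\sigma_{ij}$ and its product has cycle type $\rho\vdash s$, then $[\w]$ acts on $S^\lambda$ by $p^\#_\rho(\lambda)$.

Regard $v,q$ as indeterminates. Give them weight $2$, and give $\eta_i$ weight $1$ and $\sigma_{ij}$ weight $0$. By \eqref{eq y},
\begin{equation}\label{eq top}
y_i^2-v^2=\eta_i^2+2vL_i+(\text{terms of weight at most }1).
\end{equation}
Put $Z_j=\sum_i(y_i^2-v^2)^j$. Being even and central, it lies in $A_n$.

\begin{proposition}\label{prop words}
For $j\geq1$, $\zeta_q(Z_j)$ is a finite linear combination, with complex coefficients independent of $n$, of terms $v^gq^a[\w]$ with the following properties:
\begin{enumerate}
\item $\w$ is a connected word in transpositions, and $g+a\le j$;
\item if $g+a=j$, then $\w$ has exactly $g$ letters.
\end{enumerate}
Moreover, $Z_j-\zeta_q(Z_j)=d_q(h)$ for some $h\in A_n$ of weight at most $2j-1$.
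\end{proposition}

\begin{proof}
Consider sequences, indexed by $n$, of the form $v^gq^a[\w]$ with $\w$ connected. Let $\mathcal S_m$ be the span of those which either have weight less than $m$, or have weight $m$ and exactly $g$ letters $\sigma$.

Expand $Z_j$ by \eqref{eq y}, and group the terms according to the relative order of their indices. Then take the coefficient of $1\in\mathcal C$ and average over $S_n$. Neither operation changes $Z_j$. Each word which arises is connected, so \eqref{eq top} gives $Z_j\in\mathcal S_{2j}$.

Write the constant $-2$ in \eqref{eq eta} as $-2\sigma_{ij}^2$. When this relation is applied inside a word, a summation index is either already in use or new. A new index is joined to the word by a transposition. The only correction term of full weight is $-2v\sigma_{ij}$. Hence reordering the letters of a word stays within $\mathcal S_m$. Since
\[d_q(\eta_i)=2\eta_i^2+2q+\sum_{l\ne i}(\eta_i\eta_l+\eta_l\eta_i),\]
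the same reasoning gives $d_q\mathcal S_m\subset\mathcal S_{m+1}$.

Let $B=\C[\eta_1]\,\widetilde\otimes\cdots\widetilde\otimes\,\C[\eta_n]$. Identify $B\otimes\C[S_n]$ with $A_n$ by symmetrizing, with signs, the nontrivial factors $\eta_i^{k_i}$ of each monomial. This identification is $S_n$-equivariant. In the top degree in $\eta$, the map $d_q$ is the tensor product differential with $\eta_i^{2k-1}\mapsto2\eta_i^{2k}$ and $\eta_i^{2k}\mapsto0$.

Let $\mathsf h_i$ be the odd operator on the $i$-th factor which sends $\eta_i^{2k}$ to $\frac12\eta_i^{2k-1}$ for $k\ge1$ and kills the other powers. On a monomial with $l>0$ nontrivial factors, put $\mathsf h=l^{-1}\sum_i\mathsf h_i$. On $\C[S_n]$, put $\mathsf h=0$. Then
\[\Theta=1-d_q\mathsf h-\mathsf hd_q\]
fixes $\C[S_n]$ and lowers every positive degree in $\eta$. The operator $\mathsf h$ commutes with relabeling the indices and introduces no new ones. So $\mathsf h\mathcal S_m\subset\mathcal S_{m-1}$, and $\Theta$ preserves $\mathcal S_m$.

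By \eqref{eq square}, $d_q^2$ vanishes on the $S_n$-invariants of $A_n$. Hence $\Theta$ sends an invariant cycle $z$ to the invariant cycle $z-d_q\mathsf h(z)$. Starting from $Z_j$, we reach an element $\Theta^{2j}Z_j$ of $\C[S_n]$. By \eqref{eq dq}, this element is $\zeta_q(Z_j)$. Writing it in the symmetrized basis gives the assertions.
\end{proof}

Put $Y=u-v^2$ and
\begin{equation}\label{eq E}
E_\lambda=Y^{-|\lambda|}P_\lambda=\exp\Big(-\sum_{j\ge1}\frac{\zeta_q(Z_j)|_{S^\lambda}}{jY^j}\Big)=\sum_{j\ge0}E_j(\lambda)Y^{-j}.
\end{equation}
Proposition \ref{prop words} and Section \ref{ss part} give the following.

\begin{corollary}\label{cor poly}
$P_\lambda$ is a polynomial in $Y,v,q$ of total degree $|\lambda|$. On partitions with at most $r$ rows, $E_j(\lambda)$ is a symmetric polynomial in the $\lambda_i-i$ with coefficients in $\C[v,q]$.
\end{corollary}

\subsection{Removing a border strip}
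For $r\ge1$, put
\[R_r(u)=\prod_{j=0}^{r-1}\big(u-(a+j)(a+j+1)\big),\qquad\text{where }a(a+r)=-q.\]
This is invariant under $a\mapsto-r-a$, so it is a polynomial in $u$ and $q$.

The assignment $\ts_{e_i-e_j}\mapsto(t_i-t_j)/\sqrt2$, $c_i\mapsto c_i$ maps $\Seg(W(A_{r-1}))$ onto a Clifford algebra. The corresponding irreducible supermodule is the basic spin module $B_r$. It is induced from the trivial representation of $W(A_{r-1})$, and its restriction to that group is $\bigwedge\C^r$.

\begin{lemma}\label{lem typeA}
In the type $A$ algebra of rank $r$, the element $\zeta_q(\prod_i(u-y_i^2))$ acts on $B_r$ by $R_r(u)$, for all but finitely many $q$.
\end{lemma}

\begin{proof}
We use a form of the segment modules of \cite{Na,HKS}. Suppose $a\notin\{0,-1,\dots,-r\}$. Consider the Clifford algebra on anticommuting generators $c_i,\hat y_i$ with $\hat y_i^2=\ell_i=(a+i-1)(a+i)$. Put
\[\pi(c_i)=c_i,\qquad\pi(y_i)=\hat y_i,\qquad\pi(\ts_{e_i-e_{i+1}})=\frac{\hat y_i-\hat y_{i+1}}{\sqrt2\,(a+i)}.\]
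The last vectors have the same Gram matrix as the $(t_i-t_{i+1})/\sqrt2$, and \eqref{eq rel} holds. So $\pi$ is a homomorphism whose restriction to the Sergeev algebra has the same kernel as $B_r$.

We have $\pi(D)=\sum b_i\hat y_i$ with $\sum b_i=r$. This vector anticommutes with all $\hat y_i-\hat y_{i+1}$, so $b_i\ell_i$ is independent of $i$. Since $\sum\ell_i^{-1}=r/(a(a+r))$, we get $b_i\ell_i=a(a+r)=-q$. Hence $\pi(d_qy_i)=2b_i\ell_i+2q=0$. Therefore $\pi\circ d_q=0$, and $\pi(\zeta_q(z))=\pi(z)$.
\end{proof}

\begin{proposition}\label{prop strip}
Let $\lambda/\mu$ be a border strip with contents $c,\dots,c+r-1$. If $v=-(2c+r-1)$, then $P_\lambda=R_rP_\mu$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor poly}, we may take $q$ generic. Inside $\bH(0)$, consider the type $A$ algebra on the indices $1,\dots,r$ and the type $B$ algebra on the indices $r+1,\dots,n$. They supercommute. Write their Dirac elements as
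\[D'=\sum_{i\le r}y_i+T',\qquad D''=\sum_{i>r}y_i+T''.\]
Let $e_\lambda,e',e_\mu$ be the central idempotents of the respective Sergeev algebras belonging to $U_\lambda,B_r,U_\mu$. Put $e=e_\lambda e'e_\mu$.

We first check that $e\ne0$. Over $\Seg(W(A_{r-1}))$, the module $e_\mu U_\lambda$ is a sum of copies of $S^{\lambda/\mu}\otimes B_r$. This contains $B_r$ if $S^{\lambda/\mu}\otimes\bigwedge\C^r$ has a nonzero invariant, that is, if $S^{\lambda/\mu}$ contains a hook. It does, because by the Murnaghan-Nakayama rule its character is nonzero on an $r$-cycle.

The odd element $\Delta=D-D'-D''$ lies in $\Seg(W)$. It commutes with $e$ and anticommutes with $D$. Thus $D'^2+D''^2=D^2+\Delta^2$. By \eqref{eq square} and its type $A$ analogue,
\[\Delta^2=T^2-T''^2-T'^2.\]
On the image of $e$, the element $T^2-T''^2$ acts by $\sum_{j=0}^{r-1}(v+2c+2j)^2$, and $T'^2$ acts by $\sum_{i=1}^r(r+1-2i)^2$. These are equal, so $\Delta^2e=0$. Since $v$ is real, $\Delta$ is a real combination of the $\ts_\alpha$. It is therefore self-adjoint for the positive involution $w^*=w^{-1}$, $c_i^*=-c_i$. Hence $\Delta e=e\Delta=0$.

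Put $z=\prod_i(u-y_i^2)$. By Lemma \ref{lem typeA} and the definition of $P_\mu$,
\[e'e_\mu(z-R_rP_\mu)=[D'+D'',h]+2q\,\partial(h)\]
for some $h$. Multiplying on both sides by $e$ gives $e(z-R_rP_\mu)=d_q(ehe)$. We also have $e(z-P_\lambda)\in\im d_q$. By \eqref{eq dq}, $(P_\lambda-R_rP_\mu)e=0$.
\end{proof}

\section{The leading term of $P_\lambda$}\label{s leading}

Let $P_\lambda^\infty(Y,v,q)$ be the homogeneous part of $P_\lambda$ of degree $|\lambda|$.

\subsection{Rectangular partitions}
Let $A_n^\infty$ be the associated graded algebra of $A_n$ for the weight filtration. It has the same basis as $A_n$, and \eqref{eq eta} becomes
\[\eta_i\eta_j+\eta_j\eta_i=-2v\sigma_{ij}.\]
Proposition \ref{prop words} and \eqref{eq top} show that $\sum_i(\eta_i^2+2vL_i)^j$ is congruent in $A_n^\infty$, modulo $\im d_q$, to a central element of the group algebra. This element acts on $S^\lambda$ by the $j$-th power sum of the roots of $P_\lambda^\infty$. The automorphism $\sigma_{ij}\mapsto-\sigma_{ij}$, $v\mapsto-v$ then gives
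\begin{equation}\label{eq conj}
P^\infty_{\lambda^t}(Y,v,q)=P^\infty_\lambda(Y,-v,q).
\end{equation}

\begin{lemma}\label{lem rect}
For the partition $(m^r)$ with $r$ rows of length $m$,
\[P^\infty_{(m^r)}(Y,v,mv)=\prod_{i=1}^r\prod_{j=1}^m\big(Y+(4i-2j-1)v\big).\]
\end{lemma}

\begin{proof}
By homogeneity, take $v=1$. Let $M$ be a spin module of the Clifford algebra with generators $\psi_{ab}$ ($1\le a,b\le r$) and relations $[\psi_{ab},\psi_{cd}]=-2\delta_{ad}\delta_{bc}$. Put $n=mr$. Then $A_n^\infty$ acts on $M\otimes(\C^r)^{\otimes n}$, with $S_n$ permuting the factors and
\[\eta_i=\sum_{a,b}\psi_{ba}\otimes e_{ab}^{(i)}.\]
Put $\psi=\sum_a\psi_{aa}$. Since $[\psi,\eta_i]=-2$, the derivation $d_q$ is realized by $D-q\psi$.

On the $S^{(m^r)}$-isotypic component of $(\C^r)^{\otimes n}$, the group $GL_r$ acts by $\det^m$. So $D=m\psi$ on the corresponding component $M'$ of $M\otimes(\C^r)^{\otimes n}$. For $q=m$, every element of $\im d_q$ therefore has zero compression to $M'$. It remains to compute $\sum_i(\eta_i^2+2L_i)^j$ on $M'$.

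The operators $F_{da}=\frac12\sum_b\psi_{ba}\psi_{db}$ define the spin action of $\mathfrak{gl}_r$ on $M$, shifted by $-\frac r2\delta_{da}$. By Kostant's theorem \cite{Ko}, the unshifted module is a multiple of the irreducible module whose highest weight is half the sum of the positive roots. Hence $M$ is isotypic of highest weight $\mu$, where $\mu_a=\frac12-a$.

Now $\eta_i^2=2\sum_{a,d}F_{da}\otimes e_{ad}^{(i)}$. So the operators $\frac12\eta_i^2+L_i$ are the Jucys-Murphy operators for adding the tensor factors to $M$ in the order $n,\dots,1$. By the Casimir formula, a step from highest weight $\nu$ to $\nu+e_a$ has eigenvalue $\nu_a+1-a$. On $M'$ the final highest weight is $\mu+(m^r)$. Thus the multiset of eigenvalues of the $\eta_i^2+2L_i$ is $\{2j+1-4a\}$, with $1\le a\le r$ and $1\le j\le m$.
\end{proof}

\subsection{A generating function}
In this subsection $v=1$. Let $f(z)=z-z^2+\cdots$ be the solution of $f+f^2=z$, and put $\varphi=1+2f=\sqrt{1+4z}$. For variables $z_i$, write $f_i=f(z_i)$ and $\varphi_i=\varphi(z_i)$.

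\begin{proposition}\label{prop tau}
We have
\[\sum_\lambda\frac{P_\lambda^\infty}{H_\lambda}\,s_\lambda(z_1,z_2,\dots)=\prod_i\varphi_i^{Y/2}(1+f_i)^q\prod_{i,j}\left(\frac{(1+f_i)(1+f_j)}{1+f_i+f_j}\right)^{1/2}.\]
\end{proposition}

\begin{proof}
Call the left side $\tau$ and the right side $\tau'$.

\emph{Step 1.} We show that
\begin{equation}\label{eq shape}
\log\tau=Y\Phi_1+q\Phi_2+\Phi_3,
\end{equation}
where $\Phi_1,\Phi_2$ are linear forms and $\Phi_3$ is a quadratic form in the power sums, all with complex coefficients.

By Proposition \ref{prop words} and \eqref{eq E}, $Y^{-|\lambda|}P^\infty_\lambda$ is the exponential of a combination of terms $q^aY^{-g-a}[\w]$, where $\w$ is a connected word in $g$ transpositions. A product $[\w_1]\cdots[\w_l]$ is the sum of the $[\w_1\cdots\w_l]$ over all ways of identifying indices of different words. Apply \eqref{eq frob}. Since $p_\rho$ is multiplicative over connected components, the exponential formula applies. After the scaling $z_i\mapsto Yz_i$, it shows that $\log\tau-Yp_1$ is a combination of terms
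\[q^aY^{s-g-a}p_\rho,\]
where $\rho\vdash s$ is the cycle type of a connected word in $g$ transpositions.

The coefficients of $\tau$, and hence those of $\log\tau$, are polynomials in $Y$. So the terms with $g+a>s$ cancel. The Riemann-Hurwitz formula says that $g-(s+\ell(\rho)-2)$ is even and nonnegative. For $g+a\le s$, this leaves two cases: either $\ell(\rho)=1$ and $g=s-1$, or $\ell(\rho)=2$ and $g=s$. This proves \eqref{eq shape}.

The series $\log\tau'$ also has the form \eqref{eq shape}, because the factor indexed by $(i,j)$ equals $1$ when $z_i=0$ or $z_j=0$.

\emph{Step 2.} We compute the coefficient $\tau'_\lambda$ of $s_\lambda$ in $\tau'$. Work in $r\ge\ell(\lambda)$ variables. Since $z_i-z_j=(f_i-f_j)(1+f_i+f_j)$,
\[\tau'\prod_{i<j}(z_i-z_j)=\det\big[z_i^r\varphi_i^{(Y-1)/2}(1+f_i)^qf_i^{-j}\big].\]
Hence
\begin{equation}\label{eq minor}
\tau'_\lambda=\det\Big[\,[z^{\lambda_i-i}]\ \varphi^{(Y-1)/2}(1+f)^qf^{-j}\Big]_{i,j=1}^r.
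\end{equation}

Take $\lambda=(m^r)$ and $q=m$. Changing the variable from $z$ to $f$ in the residue turns the $(i,j)$ entry into $[f^{m+j-1}]\,z^{i-1}\varphi^{(Y+1)/2}$. Since $z=(\varphi^2-1)/4$, row operations replace this by
\[4^{1-i}\,2^{m+j-1}\binom{(Y+4i-3)/2}{m+j-1}.\]
Vandermonde's formula now gives
\[\tau'_{(m^r)}=\prod_{i=1}^r\frac{(i-1)!}{(m+i-1)!}\prod_{j=1}^m(Y+4i-2j-1).\]
By Lemma \ref{lem rect}, $\tau$ and $\tau'$ have the same coefficient of $s_{(m^r)}$ when $q=m$.

\emph{Step 3.} Lemma \ref{lem rect} for $(1^n)$ and \eqref{eq conj} give
\begin{equation}\label{eq row}
P^\infty_{(n)}(Y,1,-1)=\prod_{c=0}^{n-1}(Y-1-4c).
\end{equation}
So in one variable and at $q=-1$, we have $\tau=(1+4z)^{(Y-1)/4}=\tau'$. Therefore $\tau$ and $\tau'$ have the same $\Phi_1$.

Suppose that $\tau\ne\tau'$. The lowest part of $\log(\tau/\tau')$, say of degree $j$ in the $z_i$, has the form $bqp_j+\Phi$. Here $b\in\C$ and $\Phi$ is a combination of the $p_ip_{j-i}$ with $1\le i\le j/2$. The coefficient of $Y^{mr-j}s_{(m^r)}$ in $\tau-\tau'$ vanishes at $q=m$, so
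\[\big\langle(bmp_j+\Phi)\,p_1^{mr-j},\,s_{(m^r)}\big\rangle=0\qquad(mr\ge j).\]
For $r=1$, this reads $bm+\Phi(1,0,\dots)=0$ for all $m\geq j$. Hence $b=0$. For $r=2$, it then reads
\[\int_{SU(2)}\Phi\cdot\tr^{2m-j}=0\qquad(2m\ge j).\]
On $SU(2)$, the function $\Phi$ is a polynomial in the trace with the parity of $j$, so it vanishes there. By homogeneity, $\Phi$ vanishes in two variables. The $p_ip_{j-i}$ are linearly independent in two variables, so $\Phi=0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor leading}
For $v=1$ and $q=0$,
\begin{gather*}
P^\infty_\lambda=\det\left[\frac{P^\infty_{(\alpha_i|\beta_j)}}{\alpha_i+\beta_j+1}\right]\Big/\det\left[\frac1{\alpha_i+\beta_j+1}\right],\\
P^\infty_{(\alpha|\beta)}=\frac12\sum_\pm\prod_{c=-\beta}^\alpha(Y\pm1-4c).
\end{gather*}
\end{corollary}

\begin{proof}
The $j$-th series in \eqref{eq minor} begins with $z^{-j}$. By unitriangular column operations, we may assume that it has no other negative power of $z$. Expanding along the rows with $\lambda_i<i$ then gives $\tau'_\lambda=\det[\tau'_{(\alpha_i|\beta_j)}]$. The numbers $H_\lambda^{-1}$ satisfy the same identity, and $H_{(\alpha|\beta)}=\alpha!\,\beta!\,(\alpha+\beta+1)$. This proves the first formula.

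The specialization $p_k\mapsto z_1^k-z_2^k$ kills $s_\lambda$ for nonempty non-hooks and keeps the hooks linearly independent. It sends $\tau'$ to $\frac12\sum_\pm(\varphi_1/\varphi_2)^{(Y\pm1)/2}$. This is also the image of $\frac12\sum_\pm\prod_i(1+4z_i)^{(Y\pm1)/4}$. The second formula follows from the dual Cauchy identity and the hook-content formula.
\end{proof}

\section{Proof of Theorem \ref{thm formula}}\label{s proof}

The polynomiality of $P_\lambda$ is Corollary \ref{cor poly}. In this section, degrees in $v$ are taken with $Y$ and $q$ fixed.

\subsection{The determinant}
Fix $r$. For a partition $\lambda$ with at most $r$ rows, put $\xi_i=\lambda_i-i+\frac{v+1}2$ for $1\le i\le r$. This extends the notation of the theorem. By Corollary \ref{cor poly}, $E_\lambda=E(\xi_1,\dots,\xi_r)$ for a series $E=1+O(Y^{-1})$ whose coefficients are symmetric polynomials over $\C[v,q]$. Write $G(\xi)$ for this series when $r=1$.

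\begin{lemma}\label{lem even}
The coefficients of $E/\prod_iG(\xi_i)$ are symmetric polynomials in $\xi_1^2,\dots,\xi_r^2$.
\end{lemma}

\begin{proof}
Take integers $\xi_1>\dots>\xi_r>0$ and an odd integer $v\le1-2\xi_1$. These data come from a partition. Replacing $\xi_1$ by $-\xi_1$ and reordering removes a border strip of size $m=2\xi_1$ whose extreme contents have sum $-v$. By Proposition \ref{prop strip},
\[\frac{E(\xi_1,\xi_2,\dots,\xi_r)}{E(-\xi_1,\xi_2,\dots,\xi_r)}=Y^{-m}R_m=\frac{G(\xi_1)}{G(-\xi_1)}.\]
Such points $(\xi,v)$ are Zariski dense, so the outer terms are identically equal.
\end{proof}

For further indeterminates $o_1,\dots,o_r$, put
\[F=\frac{\det\big[E(\xi_i,o_1,\dots,\widehat{o_j},\dots,o_r)\prod_{l\ne j}(\xi_i^2-o_l^2)\big]_{i,j=1}^r}{\det\big[\prod_{l\ne j}(\xi_i^2-o_l^2)\big]_{i,j=1}^r}.\]
The denominator is $\pm\prod_{i<j}(\xi_i^2-\xi_j^2)(o_i^2-o_j^2)$. Divide the numerator by $\prod_iG(\xi_i)\prod_lG(o_l)^{r-1}$. By Lemma \ref{lem even}, the resulting coefficients are alternating polynomials both in the $\xi_i^2$ and in the $o_l^2$. Hence $F$ has polynomial coefficients, and Lemma \ref{lem even} holds for $F$ as well.

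Now specialize $o_j=\frac{v+1}2-j$, the value of $\xi_j$ at the empty partition. Evaluate $F$ at a partition $\lambda$ of Frobenius rank $k$. The $\xi_i$ with $i>k$ are the $o_j$ with $j-1\notin\{\beta_1,\dots,\beta_k\}$. Each of these rows has a single nonzero entry, which is the same in both determinants because $E_\emptyset=1$. Since $o_{\beta_j+1}=-\omega_j$, we get
\begin{equation}\label{eq F}
F(\lambda)=\det\left[\frac{E_{(\alpha_i|\beta_j)}}{\xi_i^2-\omega_j^2}\right]\Big/\det\left[\frac1{\xi_i^2-\omega_j^2}\right].
\end{equation}
So part (1) of the theorem amounts to $E=F$.

Suppose that $E\ne F$, and let $\delta Y^{-j}$ be the first nonzero term of $E-F$. Then $\delta$ has three properties.
\begin{enumerate}
\item[(a)] It is a symmetric polynomial in the $\xi_i^2$ over $\C[v,q]$, by Lemma \ref{lem even} for $E$ and $F$.
\item[(b)] We have $\delta(\lambda)=0$ for $|\lambda|<j$, since $Y^{|\lambda|}E_\lambda$ and $Y^{|\lambda|}F(\lambda)$ are polynomials in $Y$.
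\item[(c)] We have $\deg_v\delta(\lambda)<j$ for every $\lambda$. Indeed, replace $Y$ by $vY$ and let $v\to\infty$. Since $\xi^2-\omega^2=(\alpha+\beta+1)(v+\alpha-\beta)$, Corollary \ref{cor leading} shows that $E_\lambda$ and \eqref{eq F} have the same limit.
\end{enumerate}

We conclude with the vanishing property of factorial Schur polynomials, as in \cite{Ok}. For $\ell(\nu)\le r$, the polynomials
\[s^*_\nu=\det\Big[\prod_{m=0}^{\nu_l+r-l-1}\big(\xi_i^2-(o_r+m)^2\big)\Big]_{i,l=1}^r\Big/\prod_{i<l}(\xi_i^2-\xi_l^2)\]
form a $\C[v,q]$-basis of the symmetric polynomials in the $\xi_i^2$. At a partition $\lambda$, the $(i,l)$ entry vanishes if $\lambda_i-i<\nu_l-l$. Hence $s_\nu^*(\lambda)=0$ unless $\nu\subset\lambda$. At $\lambda=\nu$ the matrix is triangular. Each factor on its diagonal, and each factor of the denominator, has degree one in $v$. So $\deg_vs^*_\nu(\nu)=|\nu|$.

By (a), we can write $\delta=\sum b_\nu s^*_\nu$ with $b_\nu\in\C[v,q]$. Choose $\nu$ minimal under inclusion with $b_\nu\ne0$. Then $\delta(\nu)=b_\nu s^*_\nu(\nu)$ is nonzero, of degree at least $|\nu|$ in $v$. Now (b) gives $|\nu|\ge j$, while (c) gives $|\nu|<j$. This contradiction proves part (1).

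\subsection{Hooks}
We use induction on $n=\alpha+\beta+1$. The hook $(\alpha|\beta)$ has $n$ removable border strips. Proposition \ref{prop strip} gives
\begin{equation}\label{eq nodes}
P_{(\alpha|\beta)}=\begin{cases}
R_mP_{(\alpha-m|\beta)}&\text{if }v=m-1-2\alpha,\ 1\le m\le\alpha,\\
R_mP_{(\alpha|\beta-m)}&\text{if }v=2\beta+1-m,\ 1\le m\le\beta,\\
R_n&\text{if }v=\beta-\alpha.
\end{cases}
\end{equation}
These $n$ values of $v$ are distinct. By Corollaries \ref{cor poly} and \ref{cor leading}, $P_{(\alpha|\beta)}$ has degree at most $n$ in $v$, and the coefficient of $v^n$ is
\begin{equation}\label{eq lead}
\tfrac12(A_+B_+-A_-B_-),\qquad A_\pm=\prod_{c=1}^\alpha(\pm1-4c),\quad B_\pm=\prod_{c=1}^\beta(4c\pm1).
\end{equation}
These conditions determine $P_{(\alpha|\beta)}$. So it suffices to verify them for the expressions in (2) and (3).

For (3), the degree bound and \eqref{eq lead} are immediate. Along a strip of size $m$ in \eqref{eq nodes}, $v+2c$ runs through $1-m,3-m,\dots,m-1$. For either sign, the strip therefore contributes $\prod_{j=0}^{m-1}(u-j(j+1))$, which is $R_m$ at $q=0$. This proves (3).

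For (2), we first check \eqref{eq nodes}. In the first case $\xi=m/2$, and the subdiagonal entry with $h=\alpha-m+\frac12$ vanishes. So $J^{\alpha,\beta}$ is block triangular. One block is $J^{\alpha-m,\beta}$, since $(\xi-m)^2=\xi^2$.

Index the other block by $i=\alpha-c\in\{0,\dots,m-1\}$. Choose $a$ with $a(a+m)=-q$, and put
\[\mathsf A_i=(i+a+v+1)(i-m+1),\qquad\mathsf C_i=i(i+v-a-m).\]
Substitution shows that this block of $J^{\alpha,\beta}-q$ has diagonal entries $a(a+1)-\mathsf A_i-\mathsf C_i$. The products of its opposite off-diagonal entries are $\mathsf A_{i-1}\mathsf C_i$. Up to the shift by $a(a+1)$, it is thus the recurrence matrix of the dual Hahn polynomials with parameters $(a+v,a-v,m-1)$. The eigenvalues of that matrix are $j(j+2a+1)$ for $0\le j<m$ \cite[Section 9.6]{KLS}. So the block contributes $R_m$, as required.

The third case of \eqref{eq nodes} is the same computation for the whole matrix, with $m=n$ and $\xi=\omega=n/2$. The second case follows from the first by the symmetry $(v,c,\alpha,\beta)\mapsto(-v,-c,\beta,\alpha)$.

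It remains to check the leading coefficient. The diagonal entries of $Y+v^2+q-J^{\alpha,\beta}$ have degree at most one in $v$. The coefficient of $v$ is $-(2\alpha+1)$, $\beta-\alpha$ or $2\beta+1$, according as $c>0$, $c=0$ or $c<0$. The products of opposite off-diagonal entries are quadratic in $v$. Their leading coefficient is $(\alpha+\frac12)^2-h^2$ for $h>0$ and $(\beta+\frac12)^2-h^2$ for $h<0$. So the determinant has degree at most $n$. Its coefficient $\Lambda_{\alpha,\beta}$ of $v^n$ is the tridiagonal determinant formed from these numbers.

Define $K_0=1$ and $K_{i+1}=-(2\alpha+1)K_i-i(2\alpha+1-i)K_{i-1}$. The block $c>0$ has determinant $K_\alpha$, and $\Lambda_{\alpha,0}=K_{\alpha+1}+(\alpha+1)K_\alpha$. The recurrence gives
\[\sum_iK_i\frac{t^i}{i!}=(1+t)^{-1/2}(1-t)^{2\alpha+1/2}.\]
Put $z=t/(1-t)^2$, so that $\varphi=\sqrt{1+4z}=(1+t)/(1-t)$. Changing the variable in the residue gives $[t^m](1-t)^{2m}g=[z^m]\,g/\varphi$ for any power series $g$. Hence
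\begin{align*}
K_\alpha&=\alpha!\,[z^\alpha]\,\varphi^{-3/2}=A_+,\\
\Lambda_{\alpha,0}&=(\alpha+1)!\,[z^{\alpha+1}]\,\tfrac12(\varphi^{1/2}+\varphi^{-1/2})=\tfrac12(A_+-A_-).
\end{align*}
By symmetry, the block $c<0$ has determinant $B_-$, and $\Lambda_{0,\beta}=\frac12(B_+-B_-)$. Expanding along the row $c=0$, we obtain
\[\Lambda_{\alpha,\beta}=\Lambda_{\alpha,0}B_-+A_+\Lambda_{0,\beta}=\tfrac12(A_+B_+-A_-B_-).\]
This is \eqref{eq lead}, and the proof of Theorem \ref{thm formula} is complete. \qed

\subsection{Surjectivity of $\zeta$}
For Nazarov's algebra, $\zeta$ is surjective \cite[Section 7]{Ch}. In type $B_n$ with $n\ge2$, this fails at $v=0$, where $P_\lambda=P_{\lambda^t}$. It does hold generically.

\begin{corollary}
Fix $n$ and $N$. For all but finitely many $v$, the homomorphism $\zeta$ of type $B_n$ is surjective, and the Dirac cohomology of an irreducible supermodule involves at most one $U_\lambda$, up to parity.
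\end{corollary}

\begin{proof}
Both assertions follow if the $P_\lambda$ with $|\lambda|=n$ are distinct. So it suffices to show that $P^\infty_\lambda(Y,1,0)$ determines $\lambda$. A connected word in at most $j$ transpositions has at most $j+1$ indices, with equality only if it has $j$ letters and its product is a $(j+1)$-cycle. By Proposition \ref{prop words}, the $j$-th power sum of the roots of $P^\infty_\lambda(Y,1,q)$ is therefore $b_jp^\#_{(j+1)}(\lambda)$, with $b_j\in\C$, plus a combination of the $p^\#_\rho(\lambda)$ with $|\rho|\le j$. By \eqref{eq row}, $b_j\ne0$. So these power sums and $n$ determine all $p^\#_\rho(\lambda)$, and hence $\lambda$.
\end{proof}

\end{document}
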